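\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf e}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Orders varying with position and direction]{Boundary regularity for nonlocal operators whose order varies with position and direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem in a bounded $C^{1,\alpha}$ open set $D$ for nonlocal operators that have no single order. For stable operators of H\"older continuous order $2s(x)$, with possibly singular spectral measures, we prove that $|u(x)-u(y)|\le C|x-y|^{s(x)}$, that $u/d_D^{s}$ is H\"older continuous up to the boundary, and that Hopf's lemma holds. For $\sum_i(-\partial_i^2)^{s_i}$ we find the boundary behavior when $(1+\alpha)\min s_i>\max s_i$, and we show that this condition is sharp. The estimates are cases of general theorems for L\'evy-type operators, whose hypotheses involve only the symbol. The boundary profile is the renewal function of the operator frozen at the boundary point.
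\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the problem
\begin{equation}\label{e:pde}
\begin{cases}Lu=f&\text{in }D,\\ u=0&\text{in }\Rn\setminus D,\end{cases}
\end{equation}
where $D$ is a bounded $C^{1,\alpha}$ open set, $0<\alpha\le1$, and $f$ is bounded. There are two model operators. In the first the order depends on the point:
\begin{equation}\label{e:L1}
Lu(x)=\int_{\mathbb S^{n-1}}\int_0^\infty\big(u(x+t\omega)+u(x-t\omega)-2u(x)\big)\frac{dt}{t^{1+2s(x)}}\,\mu_x(d\omega).
\end{equation}
The finite measures $\mu_x$ may be singular, and uniform ones give $-(-\Delta)^{s(x)}$. In the second the order depends on the direction:
\begin{equation}\label{e:L2}
L=-\sum_{i=1}^n(-\partial_i^2)^{s_i},\qquad 0<s_i\le1 .
\end{equation}

\subsection{Probabilistic point of view}
The operator $-(-\Delta)^{s(x)}$ generates the stable-like process of Bass \cite{Bas}, and \eqref{e:L2} generates a process with independent stable coordinates of different indices. For $f=-1$, problem \eqref{e:pde} describes the mean exit time from $D$.

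Near $z\in\partial D$ one expects the process to behave like the L\'evy process with coefficients frozen at $z$, killed outside the tangent half-space. Only the normal component then matters. Its positive harmonic function on the half-line is the \emph{renewal function} $V_z$ of its ladder heights. For \eqref{e:L2}, $V_z$ is in general not a power, and its order at the origin jumps as the normal turns.

\subsection{Analytic point of view}
We work with operators of L\'evy type,
\begin{equation}\label{e:L}
Lu(x)=\tfrac12\operatorname{tr}(Q_x\nabla^2u(x))+m_x\cdot\nabla u(x)+\int\big(u(x+y)-u(x)-\1_{\{|y|\le1\}}y\cdot\nabla u(x)\big)\nu_x(dy),
\end{equation}
where $(Q_x,m_x,\nu_x)$ is a L\'evy triplet for each $x\in\overline D$. The \emph{symbol} of $L$ is $\psi(x,\xi)=-e^{-ix\cdot\xi}L(e^{i\xi\cdot})(x)$. For \eqref{e:L1} it has the form $|\xi|^{2s(x)}k(x,\xi/|\xi|)$, and we assume that, for some $\gamma\in(0,1]$ and $\Lambda\ge1$,
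\begin{equation}\label{e:sk}
s(\overline D)\subset(0,1),\quad \Lambda^{-1}\le k\le\Lambda,\quad |s(x)-s(y)|+|k(x,\omega)-k(y,\omega)|\le\Lambda|x-y|^\gamma .
\end{equation}
The measures $\mu_x$ may be mutually singular for different $x$.

Let $u$ be bounded and upper semicontinuous on $\Rn$. We write $Lu\ge f$ in $D$ if $L\varphi(x)\ge f(x)$ whenever $x\in D$, $\varphi$ is bounded, continuous and $C^2$ near $x$, and $u-\varphi$ has a global maximum at $x$. We write $Lu\le f$ if $L(-u)\ge-f$. A \emph{viscosity solution} of \eqref{e:pde} is a function $u\in C(\Rn)$ which vanishes outside $D$ and satisfies both inequalities. Our results are a priori estimates for such solutions; we do not study existence.

\subsection{History}
Interior estimates for operators of variable order were proved by Bass and Kassmann \cite{BK} and Silvestre \cite{Sil}; see \cite{CCW} for heat kernels. For singular kernels and for orders depending on the direction, see \cite{BC,CK,KR}.

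For stable operators of constant order, the boundary theory is due to Ros-Oton and Serra \cite{RS1,RS2,RS3} and Grubb \cite{Gru}. It rests on the half-space solution $(x_n)_+^s$. Kim, Kim, Lee and Lee \cite{KKLL} treated isotropic translation invariant operators whose order varies with the \emph{scale}. They replaced the power by the renewal function, which had served as a barrier in \cite{BGR,GKK}, and followed the quotient $u/V(d_D)$ through all scales by Krylov's method \cite{Kry}. This is the idea that we take up.

Later, Ros-Oton and Weidner \cite{RW} proved $C^s$ regularity for all symmetric translation invariant kernels comparable to $|y|^{-n-2s}$. Grube and Ros-Oton \cite{GR} have extended this to all symmetric L\'evy operators with symbol comparable to $|\xi|^{2s}$, under a $C^1$-Dini type condition on the domain. Variable coefficients were treated by Abels and Grubb \cite{AG} for pseudodifferential operators and by Kim and Weidner \cite{KW} in divergence form. In all these works the order is the same at every point and in every direction. We know of no sharp boundary estimate for \eqref{e:L1} with nonconstant H\"older $s$, or for \eqref{e:L2} with distinct $s_i$ in a curved domain.

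\subsection{Notation}
We put $d_D(x)=\operatorname{dist}(x,D^c)$ and $B_r=B(0,r)$, and denote by $\theta(z)$ the inner unit normal at $z\in\partial D$. Enlarging $\Lambda$, we have for $z\in\partial D$ and $|y|$ less than some $r_D>0$
\begin{equation}\label{e:flat}
y\cdot\theta(z)>\Lambda|y|^{1+\alpha}\ \Rightarrow\ z+y\in D,\qquad y\cdot\theta(z)\le-\Lambda|y|^{1+\alpha}\ \Rightarrow\ z+y\notin D .
\end{equation}
Constants, including those in $\lesssim$ and $\asymp$, depend only on $n$, $D$ and the constants in the hypotheses. We fix a smooth $\chi:\Rn\to[0,1]$ with $\chi=0$ in $B_{1/2}$ and $\chi=1$ outside $B_1$. Finally, $\ee_\lambda$ is an independent exponential time of rate $\lambda$.

\subsection{Main theorems}
The first two results give the optimal regularity for \eqref{e:L1}.

\begin{theorem}[H\"older estimates up to the boundary]\label{t:m1}
Let $L$ be given by \eqref{e:L1} and \eqref{e:sk}, and let $u$ be a viscosity solution of \eqref{e:pde}. Then
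\[
|u(x)-u(y)|\le C\|f\|_\infty|x-y|^{s(x)},\qquad x\in\overline D,\ y\in\Rn .
\]
\end{theorem}

\begin{theorem}[Boundary estimates]\label{t:m2}
In the same setting there is $\delta>0$ such that
\[
\big\|u/d_D^{\,s}\big\|_{C^\delta(\overline D)}\le C\|f\|_\infty .
\]
If $f\le0$ and $u>0$ in $D$, then $\inf_Du/d_D^{\,s}>0$.
\end{theorem}

When the order depends on the direction, a threshold appears. Below it, fast tangential motion carries the process across a curved boundary before the slow normal motion can act.

\begin{theorem}[Orders depending on the direction]\label{t:m3}
Let $L$ be given by \eqref{e:L2}, put $a=\min s_i$ and $b=\max s_i$, and let $u$ be a viscosity solution of \eqref{e:pde} with $f=-1$.
\begin{enumerate}
\item[(a)] If $(1+\alpha)a>b$, then uniformly for $z\in\partial D$ and small $t>0$,
\[
u(z+t\theta(z))\asymp\Big(\sum_{i=1}^n|\theta_i(z)|^{2s_i}\,t^{-2s_i}\Big)^{-1/2}.
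\]
\item[(b)] Let $n=2$, $s_1=b<1$, $s_2=a$ and $(1+\alpha)a\le b$. If $D\subset\{|x_1|^{1+\alpha}<x_2<1\}$, then $u(x)\le Cx_2^\beta$ in $D$ for some $\beta>a$. So the estimate in {\rm(a)} fails if $0\in\partial D$. In particular, it fails in a disc when $b\ge2a$.
\end{enumerate}
\end{theorem}

We prove more general statements, Theorems \ref{t:1}--\ref{t:3} below. They cover rough inhomogeneous kernels with H\"older coefficients, and stochastic differential equations driven by L\'evy noise. In $C^{1,\alpha}$ sets they remove translation invariance and the fixed order from the $C^s$ estimate of \cite{GR}. We do not treat Dini domains. When the order depends on the direction, we obtain two-sided bounds but not the continuity of the quotient.

The barrier of \cite{KKLL} is the renewal function composed with a regularized distance, and it needs bounds on $V''$. Here $V_z$ need not be differentiable, and it changes with $z$. We therefore use only flat barriers, mollified slightly below the current scale. Mollification preserves the frozen equation, and the Wiener--Hopf factorization gives the modulus of the Fourier transform of the barrier exactly. The effect of the coefficients can then be read off from the symbol. Freezing at every scale follows Caffarelli \cite{Caf}; for iterations with flat barriers in second order equations, see \cite{LZ}.

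Section \ref{s:pre} states the general theorems and collects facts on the renewal function. Sections \ref{s:decay}, \ref{s:H} and \ref{s:B} treat boundary decay, H\"older regularity and the quotient. Theorem \ref{t:m3} is proved in Section \ref{s:dir}.

\section{Preliminaries}\label{s:pre}

\subsection{L\'evy-type operators}
If $L$ has symbol $\psi(x,\cdot)$ at $x$ and $N(r)=\sup_{|\xi|\le1/r}|\psi(x,\xi)|$, then $|\psi(x,\cdot)|^{1/2}$ is subadditive and
\begin{equation}\label{e:std}
\begin{gathered}
|\psi(x,\xi)|\le2(1+r^2|\xi|^2)N(r),\qquad \nu_x(B_r^c)+r^{-2}\Big(\operatorname{tr}Q_x+\int_{B_r}|y|^2\nu_x(dy)\Big)\lesssim N(r),\\
|L\varphi(x)|\lesssim N(r)\big(\|\varphi\|_\infty+r\|\nabla\varphi\|_\infty+r^2\|\nabla^2\varphi\|_\infty\big).
\end{gathered}
\end{equation}
These standard bounds can be found in \cite[Chapter 2]{BSW}.

For $z\in\overline D$, let $\psi_z$ be the exponent of a symmetric L\'evy process, with $\psi_z\le\Lambda$ in $B_1$. It plays the role of the principal symbol at $z$. Put
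\[
H_z(r)=1+\sup_{|\xi|\le1/r}\psi_z(\xi),\qquad H_{z,\theta}(r)=1+\sup_{|t|\le1/r}\psi_z(t\theta),\qquad\sigma_z=H_z^{-1/2}.
\]
The function $\sigma_z\le1$ is continuous and nondecreasing. By \eqref{e:std}, $\sigma_z(\kappa r)\lesssim\kappa\sigma_z(r)$ for $\kappa\ge1$, and $\sigma_z(r)\gtrsim r\wedge1$. We use three conditions at $z$.
\begin{enumerate}
\item[(C)] For $0<r\le1$, $x\in\overline D\cap B(z,r)$ and $|\xi|\le r^{-1-\alpha}$,
\[
|\psi(x,\xi)-\psi_z(\xi)|\le\Lambda r^\gamma\big(1+\psi_z(\xi)\big)^{1/2}\big(H_z(r)+\psi_z(\xi)\big)^{1/2}.
\]
\item[(F)] $z\in\partial D$ and $H_{z,\theta(z)}(r^{1+\alpha})\ge\Lambda^{-1}r^{-\gamma}H_z(r)$ for $0<r\le1$.
\item[(S)] For some fixed $0<a\le b<1$, all $0<r\le R\le1$ and all $|\xi|\ge1$,
\[
\Lambda^{-1}(R/r)^{2a}\le\frac{H_z(r)}{H_z(R)}\le\Lambda(R/r)^{2b},\qquad1+\psi_z(\xi)\ge\Lambda^{-1}H_z(1/|\xi|).
\]
\end{enumerate}
Condition (C) is H\"older continuity of the symbol at $z$. Condition (F) says that the boundary is flat on the scale of the normal motion. Condition (S) is weak scaling, with the same order in all directions. At boundary points it implies (F), after decreasing $\gamma$ to at most $2a\alpha$ and enlarging $\Lambda$. By (C),
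\begin{equation}\label{e:N}
\sup_{|\xi|\le1/r}|\psi(x,\xi)|\lesssim H_z(r)\qquad\text{for }x\in\overline D\cap B(z,r),\ r\le1 .
\end{equation}

For $z\in\partial D$, let $V_z$ be the renewal function of the exponent $t\mapsto\psi_z(t\theta(z))$; see Section \ref{s:V}.

\begin{theorem}[Boundary decay]\label{t:1}
Assume {\rm(C)} and {\rm(F)} at a point $z\in\partial D$, and put $\theta=\theta(z)$. There are $\delta,t_0,C>0$ with the following properties.
\begin{enumerate}
\item[(a)] If $Lu\ge-M$ in $D$ and $u\le0$ outside $D$, then
\[
u(x)\le C(M+\|u\|_\infty)\big(V_z((x-z)\cdot\theta)+\sigma_z(|x-z|)^{1+\delta}\big).
\]
In particular, $u(z+t\theta)\le C(M+\|u\|_\infty)V_z(t)$ for $t>0$.
\item[(b)] If $u\ge0$ in $\Rn$ and $Lu\le0$ in $D$, then
\[
u(z+t\theta)\ge C^{-1}\Big(\inf_{\{d_D\ge t_0\}}u\Big)V_z(t),\qquad0<t\le t_0 .
\]
\end{enumerate}
\end{theorem}

In the next two theorems, (C) and (S) hold at every $z\in\overline D$, $u$ is a viscosity solution of \eqref{e:pde}, and $\|f\|_\infty+\|u\|_\infty\le1$.

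\begin{theorem}[H\"older estimates up to the boundary]\label{t:2}
For all $x\in\overline D$ and $r>0$ we have $\osc_{B(x,r)}u\le C\sigma_x(r)$.
\end{theorem}

\begin{theorem}[Boundary expansion]\label{t:3}
There is $\delta>0$ such that, for each $z\in\partial D$ and some $|q(z)|\le C$,
\[
\big|u(x)-q(z)V_z((x-z)\cdot\theta(z))\big|\le C|x-z|^\delta\sigma_z(|x-z|),\qquad|x-z|\le1 .
\]
\end{theorem}

\begin{remark}\label{r:ex}\rm
In the following examples $\psi_z=\psi(z,\cdot)$, and $\gamma$ may have to be decreased.

(i) For \eqref{e:L1} with \eqref{e:sk}, (S) holds with $a=\min s$ and $b=\max s$. For $|x-z|<r$ and $|\xi|\le r^{-2}$ we have $|\psi(x,\xi)-\psi_z(\xi)|\lesssim r^\gamma\log(2/r)(1+\psi_z(\xi))$, which gives (C).

(ii) Let $\nu$ be a symmetric L\'evy measure whose exponent $\psi$ satisfies (S), for instance $\psi\asymp|\xi|^{2s}$. Let $\nu_x(dy)=\kappa(x,y)\nu(dy)$, where $\kappa\asymp1$ is even and measurable in $y$, and uniformly $C^\gamma$ in $x$. Then (C) and (S) hold.

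(iii) For the same $\psi$, let $\psi(x,\xi)=\psi(\Sigma(x)^T\xi)$ with $\Sigma\in C^\gamma(\overline D)$ invertible. This is the symbol of $dY=\Sigma(Y_-)\,dX$. By subadditivity and (S),
\[
|\psi(x,\xi)^{1/2}-\psi_z(\xi)^{1/2}|\lesssim1+r^{a\gamma}(1+\psi_z(\xi))^{1/2}.
\]
Since $1\lesssim r^aH_z(r)^{1/2}$, (C) follows.

If $a>1/2$, a bounded drift can be added to $L$ without changing $\psi_z$, because (S) gives $|\xi|\lesssim r^{2a-1}(1+\psi_z)^{1/2}(H_z(r)+\psi_z)^{1/2}$.
\end{remark}

\subsection{Renewal function}\label{s:V}
Fix $z$ and a unit vector $\theta$ such that $\Psi(t)=\psi_z(t\theta)$ is unbounded. We drop $z$ from the notation. Let $X$ be the L\'evy process with exponent $\psi_z$, started at $0$, let $L_0$ be its generator, and put $Z=X\cdot\theta$. Let $(\ell,\mathcal H)$ be the ladder time and ladder height process of $Z$, normalized by $\E e^{-\lambda\ell_v}=e^{-v\sqrt\lambda}$. For $t>0$ put
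\[
V^\lambda(t)=\int_0^\infty\E[e^{-\lambda\ell_v};\mathcal H_v\le t]\,dv,\qquad V=V^0,\qquad g_\lambda(t)=\P(T_t>\ee_\lambda),
\]
where $T_t=\inf\{v:t+Z_v\le0\}$. These functions are set to zero for $t\le0$. We regard them also as functions of $x\cdot\theta$.

We use the following known facts; see \cite[Chapter VI]{Ber}, \cite{KMR} and \cite[Proposition 2.4]{BGR}. Each $V^\lambda$ is continuous, nondecreasing and subadditive. We have $g_\lambda=\sqrt\lambda\,V^\lambda$, and this is the distribution function of $\sup_{v\le\ee_\lambda}Z_v$. Moreover, with absolute comparison constants,
\begin{equation}\label{e:WH}
\Big|\int e^{i\xi t}dg_\lambda(t)\Big|^2=\frac\lambda{\lambda+\Psi(\xi)},\qquad V(t)^{-2}\asymp\sup_{|\xi|\le1/t}\Psi(\xi).
\end{equation}

Fix a probability density $\phi\in C_c^\infty((1,2))$. For $\eps>0$ put $g_\lambda^\pm(t)=\int g_\lambda(t\pm\eps y)\phi(y)\,dy$.

\begin{lemma}\label{l:V}
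\begin{enumerate}
\item[(a)] $V-\sqrt\lambda\,V^2\le V^\lambda\le V$ and $g_1\asymp1\wedge V$.
\item[(b)] $L_0g_\lambda^+=-\lambda(1-g_\lambda^+)$ for $t>-\eps$, and $L_0g_\lambda^-\ge-\lambda$ everywhere.
\item[(c)] Let $S_\rho=\inf\{v:|X_v|\ge\rho\}$. Then
\[
\P(S_\rho<T_t)\lesssim V(t)/\sigma(\rho),\qquad\E\,\sigma\Big(\sup_{v\le\ee_\lambda}|X_v|\Big)\lesssim\lambda^{-1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The difference $V(t)-V^\lambda(t)$ is the expected time that $\mathcal H$ spends in $[0,t]$ after $\ell$ has passed $\ee_\lambda$. By the strong Markov property it is at most $g_\lambda(t)V(t)\le\sqrt\lambda V(t)^2$. The bound on $g_1$ follows by monotonicity.

(b) We have $1-g_\lambda(t)=\E e^{-\lambda T_t}$. So $e^{-\lambda v}(1-g_\lambda)(t+Z_v)$ is a supermartingale, and a martingale up to time $T_t$. Average over the shifts and apply Dynkin's formula to the smooth bounded functions $1-g_\lambda^\pm$.

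(c) Dynkin's formula for $\chi(\cdot/\rho)$ and \eqref{e:std} give $\P(S_\rho\le S)\lesssim H(\rho)\E S$ for every stopping time $S$. With $\mu=H(\rho)$ we get
\[
\P(S_\rho<T_t)\le g_\mu(t)+\P(S_\rho\le T_t\wedge\ee_\mu)\lesssim g_\mu(t)\le\sqrt\mu\,V(t),
\]
since $\mu\E[T_t\wedge\ee_\mu]=g_\mu(t)$. Taking $S=\ee_\lambda$ gives $\P(\sigma(\sup_{v\le\ee_\lambda}|X_v|)>w)\lesssim(\lambda w^2)^{-1}$, and we integrate in $w$.
\end{proof}

We also need the splitting at the infimum \cite{GP,Mil}, in vector form.

\begin{lemma}\label{l:split}
Almost surely $Z$ attains its infimum over $[0,\ee_\lambda]$ at a unique time $\vartheta$, and $X$ is continuous at $\vartheta$. The vectors $A=X_\vartheta$ and $B=X_{\ee_\lambda}-X_\vartheta$ are independent.
\end{lemma}

\begin{proof}
Since $Z$ is symmetric and not compound Poisson, $0$ is regular for both half-lines. Hence $\vartheta$ is unique and $Z$ is continuous at $\vartheta$ \cite{Mil}. The jumps of $X$ orthogonal to $\theta$ are independent of $Z$, so they miss $\vartheta$.

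The walk $(X_{jh})_{0\le j\le\ee_\lambda/h}$ has a geometric lifetime. The event that its $\theta$-component has its last minimum at step $j$ is the intersection of a condition on the first $j$ increments and a condition on the later ones. So the increments before and after the last minimum have independent sums. These sums tend to $A$ and $B$ as $h\to0$.
\end{proof}

\section{Boundary decay}\label{s:decay}

In this section (C) and (F) hold at $z=0$, $\theta=e_n$, $\psi_0=\psi_z$ and $\delta=\gamma/8$. By \eqref{e:WH} and (F), for small $r$,
\begin{equation}\label{e:sig}
r\lesssim\sigma(r)\lesssim r^{\gamma/4},\qquad\sigma(r)\lesssim V(r),\qquad V(r^{1+\alpha})\lesssim r^{\gamma/2}\sigma(r)\lesssim\sigma(r)^{1+4\delta}.
\end{equation}
The bound $\sigma\lesssim V$ holds for all $r>0$.

\subsection{Barriers}
For small $h>0$, let $r=r(h)$ be the largest $r\le1$ with $\sigma(r)=h$. Choose $\eps=\eps(h)$ with $V(\eps)=h^{1+\delta}$. Subadditivity and \eqref{e:sig} give $h^{1+\delta}\lesssim(1+\eps r^{-1-\alpha})h^{1+4\delta}$. Hence, for small $h$,
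\begin{equation}\label{e:eps}
r\lesssim h,\qquad\eps\ge h^{-\delta}r^{1+\alpha}>\Lambda r^{1+\alpha},\qquad0<\log(1/\eps)\lesssim\log(1/h).
\end{equation}
By \eqref{e:flat}, $x_n>-\eps$ in $D\cap B_r$, and $x_n<\eps$ in $B_r\setminus D$.

\begin{lemma}\label{l:bar}
For small $h$ and $1\le\mu\le h^{-2}$, the functions $g_\mu^\pm$ formed with $\eps(h)$ satisfy
\[
|(L-L_0)g_\mu^\pm|\lesssim\sqrt\mu\,h^{\delta-1}\qquad\text{in }D\cap B_{r(h)} .
\]
\end{lemma}

\begin{proof}
Write $g=g_\mu^\pm$, and fix a Schwartz function $\zeta$ on $\R$ with $\hat\zeta=1$ on $[-1,1]$. The function $g*\zeta$ is bounded in $C^2$, so $|(L-L_0)(g*\zeta)|\lesssim1$ by \eqref{e:std} and \eqref{e:N}. The Fourier transform of $g-g*\zeta$ vanishes on $[-1,1]$. By \eqref{e:WH}, its modulus is at most $C(\mu/(\mu+\Psi))^{1/2}|\hat\phi(\eps\xi)|/|\xi|$. Thus
\[
|(L-L_0)(g-g*\zeta)(x)|\lesssim\int_{|\xi|>1}|\psi(x,\xi e_n)-\Psi(\xi)|\Big(\frac\mu{\mu+\Psi(\xi)}\Big)^{1/2}|\hat\phi(\eps\xi)|\frac{d\xi}{|\xi|}.
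\]
For $|\xi|\le r^{-1-\alpha}$ we use (C). By \eqref{e:std} and \eqref{e:WH},
\[
(H(r)+\Psi(\xi))^{1/2}\lesssim h^{-1}+\frac{1+\eps|\xi|}{V(\eps)}\lesssim h^{-1-\delta}(1+\eps|\xi|).
\]
So this range contributes at most $Ch^\gamma\sqrt\mu\,h^{-1-\delta}\log(1/h)\lesssim\sqrt\mu\,h^{\delta-1}$.

For $|\xi|>r^{-1-\alpha}$, both symbols are $O(\xi^2)$ and $\eps|\xi|\ge h^{-\delta}$. Since $\hat\phi$ decays rapidly and $\eps$ is at least a fixed power of $h$, this range contributes $O(1)$.
\end{proof}

\subsection{Iteration over scales}
The next lemma shows that a one-sided bound by a multiple of the profile persists at all smaller scales.

\begin{lemma}\label{l:it}
There are $h_*,C_*>0$ such that the following holds. Let $h_0\le h_*$, $1\le\mu\le h_0^{-2}$, $G=V^\mu$, $|q|\le1$ and $M,K\ge0$. Let $Lw\ge-M$ in $D$ and $w\le0$ outside $D$. Let $0\le\Phi\in C_b^2(\Rn)$ satisfy $L\Phi\le K$ in $D\cap B_{r(h_0)}$. Suppose that
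\[
w\le qG(x_n)+h_0^{1+\delta}+\Phi\quad\text{in }\Rn,\qquad\eta:=C_*\big(h_0(M+K+\sqrt\mu)+h_0^\delta\big)\le1 .
\]
Then $w(x)\le(q+\eta)G(x_n)+\Phi(x)+C\sigma(|x|)^{1+\delta}$ in $\Rn$.
\end{lemma}

\begin{proof}
Put $h_k=2^{-k}h_0$, $r_k=r(h_k)$, $\chi_k=\chi(\cdot/r_k)$ and $m_k=24h_k^{1+\delta}$. Define
\[
\beta_k=C_1h_k^2\big(M+K+\sqrt\mu+h_k^{\delta-1}\big),\qquad q_0=q,\qquad q_{k+1}=q_k+\beta_k/h_k ,
\]
where $C_1\ge48$ is fixed below. Then $\beta_k\ge2m_k$. We choose $C_*$ so that $\sum_k\beta_k/h_k\le\eta$, and then $|q_k|\le2$. We claim that
\begin{equation}\label{e:ind}
w\le q_kG+m_k+\Phi+\sum_{j<k}m_j\chi_j\qquad\text{in }\Rn .
\end{equation}
This is true for $k=0$. Assume it for some $k$, and mollify with $\eps=\eps(h_k)$. Let $G^*=g_\mu^+/\sqrt\mu$ if $q_k\ge0$, and $G^*=g_\mu^-/\sqrt\mu$ otherwise. Let $g=g_\lambda^+$ with $\lambda=h_k^{-2}$. Monotonicity, subadditivity and $V^\lambda\le G\le V$ give
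\begin{equation}\label{e:cmp}
q_kG\le q_kG^*\le q_kG+4h_k^{1+\delta},\qquad g\le G/h_k+2h_k^\delta .
\end{equation}
Consider the smooth barrier
\[
P=q_kG^*+\Phi+\sum_{j\le k}m_j\chi_j+\beta_kg .
\]
By \eqref{e:ind}, $w\le P$ outside $B_{r_k}$ and wherever $g\ge1/2$. In $B_{r_k}\setminus D$ we have $g_\mu^-=0$, so $P\ge0\ge w$ there.

Suppose that $w-P$ has a positive maximum. It is then attained at some $x\in D\cap B_{r_k}$ with $g(x)<1/2$, and $LP(x)\ge-M$. Lemmas \ref{l:V}(b) and \ref{l:bar} give, if $h_*$ is small,
\[
Lg(x)\le-\lambda/2+C\lambda h_k^\delta\le-\lambda/4,\qquad q_kLG^*(x)\le2\sqrt\mu+Ch_k^{\delta-1}.
\]
By \eqref{e:std} and \eqref{e:N}, $\sum_{j\le k}m_j|L\chi_j(x)|\lesssim\sum_{j\le k}h_j^{\delta-1}\lesssim h_k^{\delta-1}$. Therefore
\[
LP(x)\le K+2\sqrt\mu+Ch_k^{\delta-1}-\frac{\beta_k}{4h_k^2}<-M
\]
if $C_1$ is large. This contradiction shows that $w\le P$ in $\Rn$. Since $\beta_k\le h_k$, we have $4h_k^{1+\delta}+2\beta_kh_k^\delta\le m_{k+1}$. So \eqref{e:cmp} gives \eqref{e:ind} for $k+1$.

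Now let $k\to\infty$. If $\chi_j(x)\ne0$, then $h_j\le\sigma(2|x|)$. Hence $\sum_jm_j\chi_j(x)\lesssim\sigma(|x|)^{1+\delta}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:1}}
(a) Take $\mu=1$, $q=0$, $\Phi=0$ and $K=0$. Fix $h_0$ so small that $\eta\le1$ when the right-hand side in Lemma \ref{l:it} is $-1$. Apply the lemma to $w=h_0^{1+\delta}u/(M+\|u\|_\infty)$. The estimate on the normal follows from $\sigma\lesssim V$.

(b) Let $h_0$ be small, and put
\[
\mu^{-1/2}=h_0^{1/(1+\delta)},\qquad\rho=r(\mu^{-1/2}),\qquad\Phi=\mu^{-1/2}\chi(\cdot/\rho).
\]
Then $L\Phi\le K:=C\sqrt\mu$ in $D\cap B_\rho$. Since $h_0\sqrt\mu\to0$ as $h_0\to0$, we can arrange that $\eta\le1/2$ for $M=0$. By \eqref{e:sig} and $1+4\delta>(1+\delta)^2$, we can also arrange that
\[
V(8\Lambda\rho^{1+\alpha})\le h_0^{1+\delta}.
\]
Fix such an $h_0$. By \eqref{e:flat}, the points of $B_\rho$ with $x_n>8\Lambda\rho^{1+\alpha}$ satisfy $d_D\ge t_0$ for some $t_0>0$.

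We may assume that $u\ge1$ on $\{d_D\ge t_0\}$. Then $u\ge G-h_0^{1+\delta}-\Phi$ in $\Rn$. Indeed, $G\le\Phi$ outside $B_\rho$, and inside $B_\rho$ either $G\le h_0^{1+\delta}$ or $u\ge1\ge G$. Lemma \ref{l:it} with $w=-u$ and $q=-1$ gives
\[
u(te_n)\ge\tfrac12V^\mu(t)-C\sigma(t)^{1+\delta},\qquad0<t\le\rho/2 .
\]
By Lemma \ref{l:V}(a) and \eqref{e:sig}, this is at least $V(t)/4$ for small $t$. Decreasing $t_0$ completes the proof. \qed

\section{H\"older regularity up to the boundary}\label{s:H}

In this section and the next, (C) and (S) hold at every point of $\overline D$. For $z\in\partial D$ we then have $V_z\asymp\sigma_z$ on $(0,1]$. Also, for $x,z\in\overline D$,
\begin{equation}\label{e:cons}
\sigma_x(\rho)\asymp\sigma_z(\rho)\qquad\text{if }|x-z|<r\le1\text{ and }\rho\ge r^{1+\alpha}.
\end{equation}
To see this, let $\rho\le1$ and $r'=r\vee\rho$. Comparing both $\psi_x$ and $\psi_z$ with $\psi(x,\cdot)$ by (C) gives $|H_x(\rho)-H_z(\rho)|\lesssim(r')^\gamma(H_x(\rho)+H_z(\rho))$. This proves \eqref{e:cons} for small $r'$. In the remaining cases $\rho\gtrsim1$, and both sides are comparable to $1$.

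\subsection{Freezing the coefficients}
Let $0\in\overline D$ and $\sigma=\sigma_0$. For $0<r\le1$ put
\[
\kappa=\frac\alpha2\wedge\frac\gamma{n+2},\qquad\eps=r^{1+\kappa},\qquad\zeta(y)=\sigma(|y|)\1_{\{|y|\ge r\}} .
\]
We write $w_\eps$ for the convolution of $w$ with a standard mollifier $\varrho_\eps$ supported in $B_\eps$.

\begin{lemma}\label{l:fr}
If $|w(y)-c|\le\sigma(r+|y|)$ in $\Rn$ for some $c\in\R$, then $|(L-L_0)w_\eps|\lesssim1/\sigma(r)$ in $D\cap B_r$.
\end{lemma}

\begin{proof}
Take $c=0$ and write $w=w'+w''$ with $w'=w\1_{B_{4r}}$. Since $w''_\eps=0$ in $B_{3r}$, only jumps longer than $r$ act on it. By \eqref{e:std}, \eqref{e:N} and (S),
\begin{equation}\label{e:sum}
|Lw''_\eps|+|L_0w''_\eps|\lesssim\sum_{j\ge0,\ 2^jr\le1}\sigma(2^jr)H(2^jr)\lesssim\frac1{\sigma(r)}\qquad\text{in }D\cap B_r .
\end{equation}
The Fourier transform of $w'_\eps$ is bounded by $C\sigma(r)r^n|\hat\varrho(\eps\xi)|$. We always have $|\psi(x,\xi)-\psi_0(\xi)|\lesssim H(r)(1+r|\xi|)^2$, and (C) gives an extra factor $r^\gamma$ when $|\xi|\le r^{-1-\alpha}$. For larger $\xi$ we have $\eps|\xi|\ge r^{-\alpha/2}$, and the rapid decay of $\hat\varrho$ gives the same factor. Hence
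\[
|(L-L_0)w'_\eps|\lesssim\sigma(r)H(r)r^\gamma(r/\eps)^{n+2}\le1/\sigma(r).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:app}
Let $\lambda>0$, $\Theta\ge1$ and $m\ge0$, and let $U\subset D\cap B_r$ be open. Let $\varphi,W$ be bounded Borel functions such that $(\lambda-L_0)W_\eps=\lambda\varphi_\eps$ in $U$, and $|W(y)-c|\le\Theta\sigma(r+|y|)$ for some $c$. Suppose that $Lu\ge-1$ in $U$ and
\[
u\le\varphi_\eps+m\quad\text{in }U,\qquad u\le W_\eps+m+\Theta\zeta\quad\text{outside }U .
\]
Then $u\le W_\eps+m+C\Theta/(\lambda\sigma(r))$ in $B_{r/2}$.
\end{lemma}

\begin{proof}
Put $\Xi=C\sum_{2^jr\le1}\sigma(2^jr)\chi(\cdot/2^jr)$, where $j\ge0$ and $C$ is so large that $\Xi\ge\zeta$. Then $\Xi=0$ in $B_{r/2}$, and $|L\Xi|\lesssim1/\sigma(r)$ in $U$ as in \eqref{e:sum}. Suppose that $u-W_\eps-m-\Theta\Xi$ has a positive maximum $k$. It is attained at some $x\in U$, where $W_\eps(x)\le\varphi_\eps(x)-k$. By Lemma \ref{l:fr},
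\[
-1\le L(W_\eps+\Theta\Xi)(x)\le\lambda(W_\eps-\varphi_\eps)(x)+\frac{C\Theta}{\sigma(r)}\le-\lambda k+\frac{C\Theta}{\sigma(r)} .\qedhere
\]
\end{proof}

The concave majorant $\tilde\sigma$ of $\sigma$ is subadditive and comparable to $\sigma$. The next lemma is a version of a known gradient estimate \cite{SSW}.

\begin{lemma}\label{l:grad}
Let $|\varphi(y)-\varphi(y')|\le\tilde\sigma(|y-y'|)$, and let $P_t$ be the semigroup of $L_0$. If $\rho\le1$ and $t\ge\sigma(\rho)^2$, then $|\nabla P_t\varphi|\lesssim\sigma(\rho)/\rho$.
\end{lemma}

\begin{proof}
It is enough to take $t=\sigma(\rho)^2$. Write $X=X'+X''$, where $X''$ collects the jumps of size at least $\rho$. By (S) and \eqref{e:std}, the exponent of $X'_t/\rho$ is at least $c|\xi|^{2a}-C$, and each of its derivatives is $O(1+|\xi|)$. So the density $p$ of $X'_t/\rho$ lies in a fixed bounded subset of the Schwartz space. Convolution with the law of $X''_t$ preserves the modulus of $\varphi$. Hence
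\[
|\nabla P_t\varphi|\le\rho^{-1}\int|\nabla p(y)|\,\tilde\sigma(\rho|y|)\,dy\lesssim\sigma(\rho)/\rho .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:2}}
We do not know in advance that $u$ is H\"older continuous. So, in the spirit of \cite{IL}, we subtract a constant $\tau>0$ and put
\[
\Theta=\sup_{x\in\overline D,\ \rho>0}\frac{\osc_{B(x,\rho)}u-\tau}{\sigma_x(\rho)} .
\]
This is finite by uniform continuity, and we may assume that $\Theta\ge1$. We will prove that, with $C$ independent of $\tau$,
\begin{equation}\label{e:goal}
\osc_{B(x_0,\rho)}u\le\tau+(\Theta/2+C)\sigma_{x_0}(\rho),\qquad x_0\in\overline D,\ \rho>0 .
\end{equation}
Then $\Theta\le2C$, and the theorem follows by letting $\tau\to0$.

Take $x_0=0$, $R=N\rho$ and $r=N'R$, where the large constants $N,N'$ are chosen below. If $\rho$ is bounded below, \eqref{e:goal} is trivial, so let $\rho$ be small. Theorem \ref{t:1}(a), applied to $\pm u$, gives $|u(y)|\lesssim\sigma_z(|y-z|)$ for $z\in\partial D$. With \eqref{e:cons}, this proves \eqref{e:goal} when $d_D(0)\le2r$. We therefore assume that $B_{2r}\subset D$.

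For all $y,y'\in\Rn$ we have
\[
u(y)-u(y')\le\tau+C_0\Theta\big(\tilde\sigma(|y-y'|)+\sigma(\eps)+\zeta(y)+\zeta(y')\big).
\]
If both points lie in $B_r$, this follows from the definition of $\Theta$ on $B(y,|y-y'|+\eps)$ and \eqref{e:cons}. Otherwise we use a ball centered at $0$. Define
\[
\varphi(y)=\inf_{y'}\big\{u(y')+C_0\Theta\big(\tilde\sigma(|y-y'|)+\zeta(y')\big)\big\}.
\]
Then $\varphi$ has the modulus $C_0\Theta\tilde\sigma$, in which $\tau$ does not appear, and
\begin{equation}\label{e:sand}
\varphi-C_0\Theta\zeta\le u\le\varphi+\tau+C_0\Theta(\sigma(\eps)+\zeta).
\end{equation}

Let $\lambda=\sigma(R)^{-2}$ and $W=\E\varphi(\cdot+X_{\ee_\lambda})$. Then $W$ has the same modulus, and $(\lambda-L_0)W_\eps=\lambda\varphi_\eps$. Also $|W-\varphi|\lesssim\Theta\sigma(R)$ by Lemma \ref{l:V}(c). In view of \eqref{e:sand}, Lemma \ref{l:app} applies with $U=B_r$ and $C\Theta$ in place of $\Theta$. We use it for $u$ with $m=\tau+C\Theta\sigma(\eps)$, and for $-u$ with $m=C\Theta\sigma(\eps)$. This gives
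\[
\osc_{B_\rho}u\le\tau+\osc_{B_\rho}W_\eps+C\Theta\Big(\sigma(\eps)+\frac{\sigma(R)^2}{\sigma(r)}\Big).
\]
Split $W=\int_0^\infty\lambda e^{-\lambda t}P_t\varphi\,dt$ at $t_1=\sigma(\sqrt N\rho)^2$. Use the modulus of $\varphi$ for $t<t_1$ and Lemma \ref{l:grad} for $t>t_1$. By (S),
\[
\osc_{B_\rho}W_\eps\lesssim\Theta\Big(\lambda t_1\sigma(\rho)+\frac{\sigma(\sqrt N\rho)}{\sqrt N}\Big)\lesssim\Theta\sigma(\rho)\big(N^{-a}+N^{(b-1)/2}\big).
\]
Also $\sigma(R)^2/\sigma(r)\lesssim N^b(N')^{-a}\sigma(\rho)$ and $\sigma(\eps)\lesssim(NN'r^\kappa)^a\sigma(\rho)$. Choosing first $N$, then $N'$, and then $\rho$ small proves \eqref{e:goal}. \qed

\medskip\noindent\textbf{Proof of Theorem \ref{t:m1}.}
Remark \ref{r:ex}(i) applies, and $\sigma_x(r)\asymp(r\wedge1)^{s(x)}$. It remains to bound $\|u\|_\infty$. Let $D\subset B_{K/4}$ with $K\ge2$, and put $\varphi(x)=(K^2-|x|^2)_+$. For $x\in D$,
\[
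\varphi(x+y)+\varphi(x-y)-2\varphi(x)\le-(|y|^2\wedge1).
\]
Hence $L\varphi\le-c$ in $D$ by \eqref{e:sk}. Comparison with multiples of $\varphi$ gives $\|u\|_\infty\lesssim\|f\|_\infty$. \qed

\section{Boundary regularity}\label{s:B}

Let $z=0\in\partial D$ and $\theta=e_n$. Put $G=g_1$, so that $G\asymp\sigma$ on $(0,\infty)$.

\subsection{The frozen problem in a half-space}

\begin{lemma}\label{l:half}
Let $0<\eps\le\rho\le R\le1/2$ and $\lambda=\sigma(R)^{-2}$. Let $\varphi$ be a bounded Borel function with $\varphi(0)=0$ and $|\varphi(y)-\varphi(y')|\le\sigma(\eps+|y-y'|)$. Put
\[
W(x)=\E\big[\varphi(x+X_{\ee_\lambda});\ T_{x_n}>\ee_\lambda\big].
\]
Then there is $|q|\le C$ such that
\[
|W(x)-qV(x_n)|\lesssim\frac{\sigma(\rho)^2}{\sigma(R)}\log\frac1\rho\qquad\text{for }|x|\le2\rho .
\]
\end{lemma}

\begin{proof}
Both terms vanish for $x_n\le0$, so let $t=x_n>0$. Take $A,B,\vartheta$ from Lemma \ref{l:split}, and put $\bar\varphi(y)=\E\varphi(y+B)$. The event $F=\{T_t>\ee_\lambda\}$ equals $\{-A_n<t\}$, and $\P(F)=g_\lambda(t)$. By independence, $W(x)=\E[\bar\varphi(x+A);F]$. The function $\bar\varphi$ has the modulus of $\varphi$, so
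\[
|W(x)-\bar\varphi(0)g_\lambda(t)|\lesssim\sigma(\rho)g_\lambda(t)+\E[\sigma(|A|);F].
\]

On $F\cap\{|A|>v\}$ we have $S_v\le\vartheta\le\ee_\lambda<T_t$ and $Z_\vartheta\le0$. Thus the first time after $S_v$ at which $Z\le0$ comes no later than $\vartheta$. From that time on, the probability of surviving until $\ee_\lambda$ is at most $g_\lambda(t)$. By the strong Markov property and Lemma \ref{l:V}(c),
\[
\P(|A|>v,\,F)\le\P(S_v<T_t)\,g_\lambda(t)\lesssim\frac{\sigma(\rho)}{\sigma(v)}g_\lambda(t).
\]
It follows that
\[
\E[\sigma(|A|);F]\lesssim g_\lambda(t)\Big(\sigma(\rho)+\int_{\sigma(\rho)}^1\frac{\sigma(\rho)}w\,dw\Big)\lesssim\frac{\sigma(\rho)^2}{\sigma(R)}\log\frac1\rho .
\]
Finally, $|\bar\varphi(0)|\le\E\sigma(\eps+|B|)\lesssim\sigma(R)$ by Lemma \ref{l:V}(c), and $|g_\lambda-\sqrt\lambda V|\le\lambda V^2$ by Lemma \ref{l:V}(a). So $q=\sqrt\lambda\,\bar\varphi(0)$ has the required properties.
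\end{proof}

\subsection{Proof of Theorem \ref{t:3}}
Let $r$ be small, and put
\[
\eps=r^{1+\kappa},\qquad R=r^{1+\kappa/2},\qquad\rho=r^{a\kappa/4}R,\qquad\lambda=\sigma(R)^{-2}.
\]
Theorem \ref{t:2} and \eqref{e:cons} give $|u(y)|\lesssim\sigma(|y|)$ in $\Rn$, and $|u(y)-u(y')|\lesssim\sigma(\eps+|y-y'|)$ in $B_{4r}$. By \eqref{e:flat}, each $y\in B_{3r}$ is within distance $(y_n)_++\eps$ of $B_{4r}\setminus D$. Hence $|u(y)|\le C_0(G(y_n)+\sigma(\eps))$ in $B_{3r}$. Define
\[
\varphi(y)=\big(1-\chi(y/3r)\big)\max\big\{-C_0G(y_n),\ \min\{u(y),C_0G(y_n)\}\big\}.
\]
Then $|\varphi|\le C_0G(y_n)$, and $|\varphi-u|\lesssim\sigma(\eps)$ in $B_{3r/2}$. Also $|\varphi(y)-\varphi(y')|\lesssim\sigma(\eps+|y-y'|)$ in $\Rn$. Here the cutoff costs $C\sigma(r)(1\wedge|y-y'|/r)\lesssim\sigma(|y-y'|)$.

Let $W$ be defined as in Lemma \ref{l:half}. Since
\[
\E[G(t+Z_v);T_t>v]=\P(T_t>v+\ee_1)\le G(t),
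\]
we have $|W(y)|\le C_0G(y_n)$. The Markov property, averaged over shifts in $B_\eps$, gives $(\lambda-L_0)W_\eps=\lambda\varphi_\eps$ in $\{y_n>\eps\}$.

Put $U=B_r\cap\{y_n>\eps\}$, which is contained in $D$. We have $|u-\varphi_\eps|\lesssim\sigma(\eps)$ in $U$, and $|u|+|W_\eps|\lesssim\sigma(\eps)+\zeta$ outside $U$. Lemma \ref{l:app}, applied to $\pm u$, yields
\[
|u-W_\eps|\lesssim\sigma(\eps)+\sigma(R)^2/\sigma(r)\qquad\text{in }B_{r/2}.
\]
Mollification changes $V$ by at most $V(\eps)$. So Lemma \ref{l:half} and (S) give a number $|q_\rho|\le C$ such that, in $B_\rho$,
\[
\frac{|u-q_\rho V(x_n)|}{\sigma(\rho)}\lesssim\Big(\frac\eps\rho\Big)^a+\Big(\frac Rr\Big)^a\Big(\frac R\rho\Big)^b+\Big(\frac\rho R\Big)^a\log\frac1\rho\lesssim\rho^\delta
\]
for some $\delta>0$. This holds for every small $\rho$. Evaluating at $\rho e_n/4$ shows that $|q_\rho-q_{\rho'}|\lesssim\rho^\delta$ for $\rho/2\le\rho'\le\rho$. Hence $q_\rho$ converges to some $q$ as $\rho\to0$, with $|q_\rho-q|\lesssim\rho^\delta$. Taking $\rho=2|x|$ proves the estimate for small $|x|$, and for the other $x$ it is trivial. \qed

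\subsection{Proof of Theorem \ref{t:m2}}
Let $\|f\|_\infty\le1$ and $v=u/d_D^{\,s}$. The exponent $\delta>0$ may decrease from line to line. By scaling, $V_z(t)=c_zt^{s(z)}$, and $c_z\asymp1$. Put $Q(z)=c_zq(z)$.

Let $x\in D$ and $z\in\partial D$ satisfy $|x-z|\le4d_D(x)$, with $|x-z|$ small. Then
\[
|(x-z)\cdot\theta(z)-d_D(x)|\lesssim|x-z|^{1+\alpha},\qquad d_D(x)^{s(x)-s(z)}=1+O(|x-z|^{\gamma/2}).
\]
So Theorem \ref{t:3} gives $|v(x)-Q(z)|\lesssim|x-z|^\delta$. For nearby $z,z'\in\partial D$, the point $x=z+|z-z'|\theta(z)$ is admissible for both. Therefore $Q\in C^\delta(\partial D)$.

Now let $x,y\in D$, $d=d_D(x)\vee d_D(y)$ and $h=|x-y|$. Passing through nearest boundary points gives $|v(x)-v(y)|\lesssim(d+h)^\delta$. If $h\le(d\wedge1)/2$, Theorem \ref{t:m1} and \eqref{e:sk} also give $|v(x)-v(y)|\lesssim h^{a\wedge\gamma}(d\wedge1)^{-3}$. We use the second bound when $h\le\frac12(d\wedge1)^{6/(a\wedge\gamma)}$, and the first otherwise. As $v$ is bounded, this proves the $C^\delta$ estimate.

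Every $x\in D$ equals $z+d_D(x)\theta(z)$ for a nearest boundary point $z$. So the last assertion follows from Theorem \ref{t:1}(b). \qed

\section{Orders depending on the direction}\label{s:dir}

\subsection{Proof of Theorem \ref{t:m3}(a)}
Take $\psi_z(\xi)=\sum_i|\xi_i|^{2s_i}$, so that (C) is trivial. For $r\le1$ and every unit vector $\theta$ we have $H_z(r)\lesssim r^{-2b}$ and $H_{z,\theta}(r)\gtrsim r^{-2a}$. Hence (F) holds uniformly, with $\gamma=1\wedge2((1+\alpha)a-b)$.

We have $u>0$ in $D$, since otherwise a constant would touch $u$ from below at a point of $D$. The claim now follows from Theorem \ref{t:1} and \eqref{e:WH}. \qed

\subsection{Proof of Theorem \ref{t:m3}(b)}
Let $p=1+\alpha$ and $\Gamma=\{x_2>|x_1|^p\}$. On $\{x_2>0\}$ put
\[
F(x)=x_2-x_1^2x_2^{1-2/p}.
\]
This function is smooth and concave in each variable separately, and it is positive exactly in $\Gamma$. In $\Gamma$ we have $F\le x_2$ and $1\le\partial_2F\le2$. For $a<\beta<b\wedge2a$, let $w=F^\beta$ in $\Gamma$ and $w=0$ elsewhere. We use the homogeneity relation
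\[
-(-\partial^2)^s\,t_+^\beta=c(s,\beta)\,t^{\beta-2s},\qquad t>0,\ 0<\beta<2s,
\]
where $c(s,\cdot)$ is continuous and $c(s,s)=0$. Fix $x\in\Gamma$ with $x_2<1$.

On the vertical line through $x$, $F$ lies below its tangent at $x$. Hence
\begin{equation}\label{e:ver}
-(-\partial_2^2)^aw(x)\le4|c(a,\beta)|F(x)^{\beta-2a}.
\end{equation}

On the horizontal line, the same argument gives $-(-\partial_1^2)^bv(x)\le0$ for $v=F_+^b$. We have $w=v^\omega$ with $\omega=\beta/b<1$, and concavity gives
\[
w(y)-w(x)\le\omega v(x)^{\omega-1}(v(y)-v(x))-(1-\omega)w(x)\1_{\{y\notin\Gamma\}} .
\]
The horizontal distance from $x$ to $\Gamma^c$ is $x_2^{1/p}-|x_1|\le x_2^{1/p}F(x)/x_2$. Using $F\le x_2<1$ and $pa\le b$, we obtain
\begin{equation}\label{e:hor}
-(-\partial_1^2)^bw(x)\le-c(1-\omega)F^\beta x_2^{-2b/p}(F/x_2)^{-2b}\le-c(1-\omega)F(x)^{\beta-2a},
\end{equation}
where $c>0$ depends only on $b$.

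As $\beta\downarrow a$, we have $c(a,\beta)\to0$ and $1-\omega\to1-a/b>0$. So for $\beta$ close to $a$, \eqref{e:ver} and \eqref{e:hor} give $L(w\wedge1)\le Lw\le-c'<0$ in $D$. Comparison yields $u\le Cw\le Cx_2^\beta$.

If $0\in\partial D$, then $\theta(0)=e_2$, and the estimate in (a) would give $u(0,t)\asymp t^a$. For $\alpha=1$ one can take the disc of center $(0,1/2)$ and radius $1/2$. \qed

\end{document}
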